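\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An elementary proof of the stable recovery of the second-order susceptibility from internal data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ren and Soedjak proved that, on small domains, the nonlinear coefficient of a semilinear Helmholtz system for second harmonic generation is stably determined by internal data together with Neumann data. Their proof rests on the theory of overdetermined elliptic systems. We give a short proof that uses only the product rule and the Green function of the Laplacian. It needs no Neumann data, and it gives the $L^p$ estimate for all $1\le p\le\infty$ with a single constant.
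\end{abstract}

\noindent\textbf{Key words.} Inverse problems, internal data, second harmonic generation, Lipschitz stability, Green function

\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 35J08, 78A46

\section{Introduction}

Fix a wave number $k>0$ and a smoothly bounded region $\Omega$ in $\bbR^d$, $d\ge2$. A wave $u$ in $\Omega$ and the second harmonic $v$ that it generates are modeled by
\begin{equation}\label{EQ:SHG}
\begin{array}{rcll}
(\Delta+q_1)u&=&-k^2\gamma u^*v,&\mbox{in }\Omega,\\
(\Delta+q_2)v&=&-4k^2\gamma u^2,&\mbox{in }\Omega,\\
(u,v)&=&(g,h),&\mbox{on }\partial\Omega,
\end{array}
\end{equation}
where the star is complex conjugation and
\[
q_1=k^2(1+\eta)+ik\sigma,\qquad q_2=4k^2(1+\eta)+2ik\sigma .
\]
Here $\sigma$ is the absorption, and $\eta$ and $\gamma$ are the susceptibilities of first and second order. Thermoacoustic imaging supplies the internal datum
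\begin{equation}\label{EQ:Data}
H=\Gamma\sigma\,(|u|^2+|v|^2)\quad\mbox{in }\Omega,
\end{equation}
in which $\Gamma$ is the Gr\"uneisen coefficient. The inverse problem is to find the coefficients from the map $(g,h)\mapsto H$.

For the linear Helmholtz equation, the recovery of $\sigma$ from such data was studied in~\cite{AGJN,BRUZ}. Boundary measurements for second harmonic generation were treated by higher-order linearization in~\cite{AZ}. The problem~\eqref{EQ:SHG}--\eqref{EQ:Data} was posed by Ren and Soedjak~\cite{RS}. Their main theorem~\cite[Section~4]{RS} concerns $\gamma$. It states that if $\Gamma,\eta,\sigma$ are known and $\Omega$ lies in a small ball, then for a suitable illumination and every $p>1$,
\begin{multline}\label{EQ:RS}
\|\gamma-\wt\gamma\|_{L^p(\Omega)}\le C\Big(\|H^{(3)}-\wt H^{(3)}\|_{W^{2,p}(\Omega)}\\
+\|J_u^{(2)}-\wt J_u^{(2)}\|_{W^{1-1/p,p}(\partial\Omega)}+\|J_v^{(2)}-\wt J_v^{(2)}\|_{W^{1-1/p,p}(\partial\Omega)}\Big).
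\end{multline}
Here $J_u=\partial_\nu u$ and $J_v=\partial_\nu v$, superscripts denote derivatives in the amplitude of the illumination, and tildes mark the data of $\wt\gamma$. Their proof, the only one we know of, eliminates $\gamma$ and checks that the resulting $4\times4$ system is elliptic in the sense of Douglis and Nirenberg. It then applies Solonnikov's $L^p$ theory~\cite{Sol} and Bal's uniqueness theorem for small domains~\cite{Bal}. The latter requires full Cauchy data, which is why the Neumann terms appear. Ren and Soedjak conjectured that these terms can be dropped.

The purpose of this paper is to prove~\eqref{EQ:RS} directly, and without the Neumann terms. Instead of eliminating $\gamma$, we solve for it. The Laplacian of $H^{(3)}/(\Gamma\sigma)$ equals $\gamma$ times a known nonvanishing factor, plus terms of lower order. On a small domain the lower-order terms can be absorbed in $L^1$, and the other $L^p$ estimates follow from that one.

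Two ingredients come from~\cite{RS}: applying the Laplacian to the datum, and the condition on the illumination, which is equivalent to their ellipticity condition. Viewing a linearized internal datum as a leading term plus a compact or small remainder is a familiar idea; see~\cite[Section~4]{AGJN} and~\cite{KS}. The inequalities that we use for the Laplacian are classical, and we prove them.

Section~\ref{SEC:Forward} derives the linearized equations, and Section~\ref{SEC:gamma} contains the theorem and its proof. Section~\ref{SEC:Linear}, which is not needed for that proof, deals with $(\Gamma,\sigma,\eta)$. There we show that the two-illumination statements of~\cite[Section~3]{RS} fail on an annulus, and we give a substitute. Section~\ref{SEC:Concl} has some closing remarks.

\section{The forward model and its linearization}\label{SEC:Forward}

As in~\cite{RS}, $\Omega$ is a bounded open set with smooth boundary, and the coefficients belong to
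\[
\cY=\{f\in\cC^2(\overline\Omega;\bbR):c_1\le f\le c_2\},\qquad 0<c_1<c_2 .
\]
We regard $k$, $d$ and $\alpha\in(0,1)$ as fixed, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

The Dirichlet problem for $\Delta+q_j$ is uniquely solvable in $\cC^{2,\alpha}(\overline\Omega)$. Indeed, a solution $w$ of the homogeneous problem satisfies $\int_\Omega(\Im q_j)|w|^2=0$, so $w=0$. Existence then follows from the Fredholm alternative and the solvability of the Dirichlet problem for $\Delta$~\cite[Theorem~6.14]{GT}.

Thus~\eqref{EQ:SHG} is given by a polynomial map between real Banach spaces whose derivative at $0$ is invertible. By the inverse function theorem, small data $g,h\in\cC^{2,\alpha}(\partial\Omega)$ give a unique small solution in $\cC^{2,\alpha}(\overline\Omega)$, which depends smoothly on them.

Take $(g,h)=t(g_1,h_1)$ with $t$ real, and let the superscript $(j)$ denote the $j$th derivative at $t=0$. Differentiating~\eqref{EQ:SHG} gives
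\begin{align}
(\Delta+q_1)u^{(1)}&=0,&(\Delta+q_2)v^{(1)}&=0,\label{EQ:Order1}\\
(\Delta+q_1)u^{(2)}&=-2k^2\gamma\,u^{(1)*}v^{(1)},&(\Delta+q_2)v^{(2)}&=-8k^2\gamma\,(u^{(1)})^2,\label{EQ:Order2}
\end{align}
with $(u^{(1)},v^{(1)})=(g_1,h_1)$ and $(u^{(2)},v^{(2)})=(0,0)$ on $\partial\Omega$. Differentiating~\eqref{EQ:Data} gives
\begin{equation}\label{EQ:H}
H^{(2)}=2\Gamma\sigma\big(|u^{(1)}|^2+|v^{(1)}|^2\big),\qquad
H^{(3)}=6\Gamma\sigma\Re\big(u^{(1)*}u^{(2)}+v^{(1)*}v^{(2)}\big).
\end{equation}

\section{The reconstruction of $\gamma$}\label{SEC:gamma}

The following theorem has the same hypotheses as that of~\cite[Section~4]{RS}, and it implies~\eqref{EQ:RS}.

\begin{theorem}\label{THM:Main}
Suppose that $X\subset\bbR^d$ is open, that $\Gamma,\eta,\sigma\in\cC^2(\overline X)$ are positive, and that $x_0\in X$. There is $\epsilon=\epsilon(\eta,\sigma,x_0)>0$ with the following property. For every open set $\Omega\subset B(x_0,\epsilon)$ with smooth boundary, there are illuminations $g_1,h_1$ and a constant $C=C(\Omega,\Gamma,\eta,\sigma)$ such that
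\begin{equation}\label{EQ:Main}
\|\gamma-\wt\gamma\|_{L^p(\Omega)}\le C\,\|H^{(3)}-\wt H^{(3)}\|_{W^{2,p}(\Omega)}
\end{equation}
for all $\gamma,\wt\gamma\in\cY$ and all $1\le p\le\infty$. In particular, $H^{(3)}=\wt H^{(3)}$ implies $\gamma=\wt\gamma$.
\end{theorem}

We need three inequalities for the Laplacian. Note that the constants in the first two do not depend on the shape of $\Omega$.

\begin{lemma}\label{LEM:Laplace}
Let $\Omega\subset B(x_0,\epsilon)$ have smooth boundary, and let $w\in\cC^2(\overline\Omega;\bbC^2)$ vanish on $\partial\Omega$. For all $1\le p\le\infty$ and $\delta>0$,
\begin{align}
\|w\|_p&\le2\epsilon\|\nabla w\|_p,\label{EQ:Poincare}\\
\|\nabla w\|_1&\le4\epsilon\|\Delta w\|_1,\label{EQ:L1}\\
\|\nabla w\|_p&\le\delta\|\Delta w\|_p+C(\Omega,\delta)\|\Delta w\|_1.\label{EQ:Lp}
\end{align}
\end{lemma}

\begin{proof}
Extend $w$ by zero. Then $|w(x)|\le\int_0^{2\epsilon}|\nabla w(x+se_1)|\,ds$, which gives~\eqref{EQ:Poincare}.

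Let $\Phi$ be the fundamental solution of $-\Delta$, so that $|\nabla\Phi(x)|=|x|^{1-d}/|\mathbb S^{d-1}|$. The Dirichlet Green function of $\Omega$ is
\begin{equation}\label{EQ:Green}
G(x,y)=\Phi(x-y)-\int_{\partial\Omega}\Phi(x-z)\,d\omega_y(z),
\end{equation}
where $\omega_y$ is harmonic measure, a probability measure on $\partial\Omega$. Green's formula gives
\begin{equation}\label{EQ:Rep}
|\nabla w(x)|\le\int_\Omega|\nabla_xG(x,y)|\,|\Delta w(y)|\,dy .
\end{equation}
For each $z\in\overline\Omega$ we have $\int_\Omega|\nabla\Phi(x-z)|\,dx\le\int_{B(0,2\epsilon)}|\nabla\Phi|=2\epsilon$. Hence $\int_\Omega|\nabla_xG(x,y)|\,dx\le4\epsilon$ by~\eqref{EQ:Green}, and~\eqref{EQ:L1} follows.

For~\eqref{EQ:Lp} we use the classical bound $|\nabla_xG(x,y)|\le C_\Omega|x-y|^{1-d}$, which is proved in Appendix~\ref{APP:Green}. Split the integral in~\eqref{EQ:Rep} at $|x-y|=s$. By Young's inequality, the near part has $L^p$ norm at most $C_\Omega|\mathbb S^{d-1}|\,s\,\|\Delta w\|_p$. The far part is pointwise at most $C_\Omega s^{1-d}\|\Delta w\|_1$, and $|\Omega|^{1/p}\le1+|\Omega|$. Now choose $s$ so that $C_\Omega|\mathbb S^{d-1}|\,s=\delta$.
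\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}]
\emph{Step 1: the illuminations.} On a ball $B=B(x_0,r)$ with $\overline B\subset X$, let $a$ and $b$ solve $(\Delta+q_1)a=0$ and $(\Delta+q_2)b=0$, with $a=b=1$ on $\partial B$. The maximum principle for $\Delta$ gives
\[
\sup_B|a-1|\le\frac{r^2}{2d}\sup_B|q_1|\,\Big(1+\sup_B|a-1|\Big),
\]
and likewise for $b$. So $a,b\to1$ uniformly as $r\to0$, and we fix $r$ such that
\begin{equation}\label{EQ:Nondeg}
\Re(a^2b^*)\ge\tfrac12\quad\mbox{on }\overline B .
\end{equation}
For $\Omega\subset B$ take $g_1=a|_{\partial\Omega}$ and $h_1=b|_{\partial\Omega}$. Then $u^{(1)}=a$ and $v^{(1)}=b$, whatever $\gamma$ is.

\smallskip
\emph{Step 2: a pointwise inequality.} Put $\wh\gamma=\gamma-\wt\gamma$ and $w=(U,V)=(u^{(2)}-\wt u^{(2)},\,v^{(2)}-\wt v^{(2)})$. Then $w=0$ on $\partial\Omega$, and by~\eqref{EQ:Order2} and~\eqref{EQ:H},
\begin{gather}
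\Delta U=-q_1U-2k^2a^*b\,\wh\gamma,\qquad\Delta V=-q_2V-8k^2a^2\,\wh\gamma,\label{EQ:UV}\\
F:=\frac{H^{(3)}-\wt H^{(3)}}{6\Gamma\sigma}=\Re(a^*U+b^*V).\notag
\end{gather}
Apply $\Delta$ to $F$ and use~\eqref{EQ:Order1} and~\eqref{EQ:UV}. Since $\wh\gamma$ is real and $(a^*)^2b$ is the conjugate of $a^2b^*$, the two terms containing $\wh\gamma$ combine:
\begin{equation}\label{EQ:Identity}
\Delta F=-10k^2\Re(a^2b^*)\,\wh\gamma
+2\Re\big(\nabla a^*\cdot\nabla U+\nabla b^*\cdot\nabla V-(\Re q_1)a^*U-(\Re q_2)b^*V\big).
\end{equation}
By~\eqref{EQ:Nondeg}, this bounds $|\wh\gamma|$ by a multiple of $|\Delta F|+|w|+|\nabla w|$. By~\eqref{EQ:UV}, the same then holds for $|\Delta w|$. Thus
\begin{equation}\label{EQ:Pointwise}
m:=|\wh\gamma|+|\Delta w|\le A\big(|\Delta F|+|w|+|\nabla w|\big)\quad\mbox{in }\Omega .
\end{equation}
The constant $A$ depends only on the suprema over $\overline B$ of $|q_1|$, $|q_2|$, $|a|$, $|b|$, $|\nabla a|$ and $|\nabla b|$. In particular it is independent of $\Omega$, $\Gamma$, $\gamma$ and $\wt\gamma$.

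\smallskip
\emph{Step 3: absorption.} Set $\epsilon=\min\{r,\frac12,\frac1{16A}\}$ and let $\Omega\subset B(x_0,\epsilon)$. The function $m$ is bounded, and~\eqref{EQ:Pointwise} and~\eqref{EQ:Poincare} give
\[
\|m\|_p\le A\|\Delta F\|_p+2A\|\nabla w\|_p,\qquad1\le p\le\infty .
\]
For $p=1$, the last term is at most $\frac12\|m\|_1$ by~\eqref{EQ:L1}. Hence $\|m\|_1\le2A\|\Delta F\|_1$. For any $p$, we use~\eqref{EQ:Lp} with $\delta=1/(4A)$ instead, and obtain
\[
\|m\|_p\le2A\|\Delta F\|_p+4A\,C(\Omega,\delta)\|m\|_1
\le\big(2A+8A^2C(\Omega,\delta)(1+|\Omega|)\big)\|\Delta F\|_p .
\]
Since $|\wh\gamma|\le m$ and $1/(\Gamma\sigma)\in\cC^2(\overline\Omega)$, this is~\eqref{EQ:Main}.
\end{proof}

Smallness of $\Omega$ played no part in Step~2. For uniqueness it can therefore be traded for Neumann data on any piece of the boundary.

\begin{corollary}\label{COR:Large}
Let $\Omega$ be connected, of any size, and suppose that $\Re\big((u^{(1)})^2v^{(1)*}\big)$ has no zero in $\overline\Omega$. If $H^{(3)}=\wt H^{(3)}$ in $\Omega$, and $(J_u^{(2)},J_v^{(2)})=(\wt J_u^{(2)},\wt J_v^{(2)})$ on a nonempty open set $\Sigma\subset\partial\Omega$, then $\gamma=\wt\gamma$.
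\end{corollary}

\begin{proof}
We use Aronszajn's unique continuation theorem~\cite{Aro} in the following form. If a vector-valued $H^2_{\rm loc}$ function on a connected open set satisfies $|\Delta w|\le A(|w|+|\nabla w|)$ and vanishes on a nonempty open subset, then it vanishes identically.

Step~2, with $a=u^{(1)}$ and $b=v^{(1)}$, gives~\eqref{EQ:Pointwise} with $F=0$. Both $w$ and $\nabla w$ vanish on $\Sigma$, so the extension of $w$ by zero to a small ball around a point of $\Sigma$ is in $H^2_{\rm loc}$. Hence $w=0$, and then $\wh\gamma=0$ by~\eqref{EQ:Pointwise}.
\end{proof}

If $\eta$ and $\sigma$ are smooth, such illuminations exist on every domain. For $\zeta\in\bbC^d$ with $\zeta\cdot\zeta=0$, each equation in~\eqref{EQ:Order1} has a solution $e^{\zeta\cdot x}(1+o(1))$, uniformly on $\overline\Omega$ as $|\zeta|\to\infty$~\cite[Section~3.1]{BU10}. Taking $\zeta$ for $u^{(1)}$ and $2\zeta$ for $v^{(1)}$ gives $(u^{(1)})^2v^{(1)*}=e^{4\Re\zeta\cdot x}(1+o(1))$.

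\section{The reconstruction of $(\Gamma,\sigma,\eta)$}\label{SEC:Linear}

Let $u_1,u_2,\dots$ solve $(\Delta+q_1)u_j=0$ with prescribed boundary values. With $h_1=0$, the data $H^{(2)}$ and the identity $4u_ju_1^*=\sum_{n=0}^3i^n|u_j+i^nu_1|^2$ determine
\[
E_j=\Gamma\sigma\,u_ju_1^*,\qquad\beta_j=\nabla(E_j/E_1)=\nabla(u_j/u_1),
\]
the latter wherever $E_1\neq0$.

The first theorem of~\cite[Section~3]{RS} asserts that $E_1$ and $E_2$ determine $(\Gamma,\eta,\sigma)$, provided that $\beta_2\in W^{1,\infty}$ and that $E_1$ and $|\beta_2|$ are bounded away from zero. The second asserts a stability estimate for $\Gamma\sigma$ when $E_2/E_1$ is also small. Both rest on uniqueness for the transport equation $\nabla\cdot(u_1^2\beta_2)=0$ with boundary data. Under these hypotheses alone, uniqueness can fail.

\begin{example}\label{EX:Annulus}
Let $\Omega=\{1<r<2\}\subset\bbR^2$, in polar coordinates $(r,\theta)$, and let $\Gamma,\eta,\sigma$ be constants in $(c_1,c_2)$. Let $R$ solve
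\[
R''+R'/r-R/r^2+q_1R=0,\qquad R(1)=1,\quad R'(1)=0 .
\]
For $r>1$ we have $\Im(rR^*R')=-k\sigma\int_1^rs|R(s)|^2\,ds<0$, so $R$ has no zero in $[1,2]$. The solutions $u_1=Re^{-i\theta}$ and $u_2=Re^{i\theta}$ give $E_1=\Gamma\sigma|R|^2$ and $E_2/E_1=e^{2i\theta}$, with $|\beta_2|=2/r\ge1$. So the hypotheses hold.

Now take a nonzero real $\phi=\phi(r)\in\cC_c^\infty(1,2)$. The functions $\wt u_j=e^\phi u_j$ have the same boundary values as $u_j$, and both solve $(\Delta+\wt q_1)\wt u_j=0$ with
\[
\wt q_1=q_1-\Delta\phi-(\phi')^2-2\phi'R'/R .
\]
Define $\wt\eta$ and $\wt\sigma$ by $\wt q_1=k^2(1+\wt\eta)+ik\wt\sigma$, and put $\wt\Gamma=e^{-2\phi}\Gamma\sigma/\wt\sigma$. These lie in $\cY$ if $\phi$ is small in $\cC^2$. We have $\wt E_j=E_j$ for $j=1,2$, but $\wt\Gamma\wt\sigma\ne\Gamma\sigma$. Multiplying $u_2$ and $\wt u_2$ by a small constant shows that the stability estimate fails as well.
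\end{example}

With $d+1$ illuminations no transport equation is needed. The following computation is that of~\cite[Section~3]{AGJN} and~\cite[Section~3.1]{BU13}.

\begin{proposition}\label{PROP:Linear}
Suppose that $E_1>0$ and that $\beta_2,\dots,\beta_{d+1}$ span $\bbC^d$ at every point of $\Omega$. Then $E_1,\dots,E_{d+1}$ and the boundary values of $u_1$ determine $(\Gamma,\eta,\sigma)$.
\end{proposition}

\begin{proof}
Let $Z=\nabla u_1/u_1$. Substituting $u_j=(E_j/E_1)u_1$ in $(\Delta+q_1)u_j=0$ gives $2\beta_j\cdot Z=-\nabla\cdot\beta_j$. These $d$ linear equations determine $Z$. Then $q_1=-\nabla\cdot Z-Z\cdot Z$ determines $\eta$ and $\sigma$, the Dirichlet problem determines $u_1$, and $\Gamma=E_1/(\sigma|u_1|^2)$.
\end{proof}

These hypotheses can be met on every subdomain of a small ball $B(x_0,r)$. In the variable $y=(x-x_0)/r$, the potential $r^2q_1(x_0+ry)$ tends to zero in $\cC^{0,\alpha}$ as $r\to0$. So the solutions in the ball with boundary values $1,y_1,\dots,y_d$ converge to these functions in $\cC^{2,\alpha}$, and they satisfy the hypotheses for small $r$. Combined with Theorem~\ref{THM:Main}, this shows that on sufficiently small domains the map $(g,h)\mapsto H$ alone determines all four coefficients.

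\section{Concluding remarks}\label{SEC:Concl}

The recovery of $\gamma$ comes down to the identity~\eqref{EQ:Identity}. Ren and Soedjak expected that neither the Neumann data nor the smallness of $\Omega$ is necessary. Theorem~\ref{THM:Main} removes the first assumption. For uniqueness, Corollary~\ref{COR:Large} removes the second. We have not shown that both can be removed at once with a single illumination.

\appendix
\section{The gradient of the Green function}\label{APP:Green}

We prove that $|\nabla_xG(x,y)|\le C_\Omega|x-y|^{1-d}$ for $d\ge2$. This bound, and its proof by comparison with an exterior ball, are classical; see~\cite{GW,Wid}. Put $\rho=\operatorname{dist}(x,\partial\Omega)$ and $s=|x-y|$. If $\rho\ge s$, the bound is immediate from~\eqref{EQ:Green}.

Suppose that $\rho<s$. Then $G(\cdot,y)$ is nonnegative and harmonic in $B(x,\rho)$, so $|\nabla_xG(x,y)|\le(d/\rho)\,G(x,y)$. It remains to show that $G(x,y)\le C_\Omega\,\rho s^{1-d}$.

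At a boundary point nearest to $x$, the set $\Omega$ is touched by an exterior ball whose radius $R$ depends only on $\Omega$. Place the origin at its center. By the maximum principle, $G$ is at most the Green function of the exterior of this ball, so
\[
G(x,y)\le\frac1{|\mathbb S^{d-1}|}\int_s^\ell t^{1-d}\,dt\le\frac{\ell^2-s^2}{2|\mathbb S^{d-1}|\,s^d},
\qquad\ell^2=s^2+\frac{(|x|^2-R^2)(|y|^2-R^2)}{R^2}.
\]
Since $|x|-R\le\rho$ and $|y|-R\le\rho+s\le2s$, and since $|x|,|y|\le R+\operatorname{diam}\Omega$, we have $\ell^2-s^2\le C_\Omega\,\rho s$. This proves the bound.

{\small
\begin{thebibliography}{99}

\bibitem{AGJN}
{\sc H.~Ammari, J.~Garnier, W.~Jing, and L.~H. Nguyen}, {\em Quantitative thermo-acoustic imaging: An exact reconstruction formula}, J. Differential Equations, 254 (2013), pp.~1375--1395; arXiv:1201.0619.

\bibitem{Aro}
{\sc N.~Aronszajn}, {\em A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl., 36 (1957), pp.~235--249.

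\bibitem{AZ}
{\sc Y.~M. Assylbekov and T.~Zhou}, {\em Inverse problems for nonlinear Maxwell's equations with second harmonic generation}, J. Differential Equations, 296 (2021), pp.~148--169.

\bibitem{Bal}
{\sc G.~Bal}, {\em Hybrid inverse problems and redundant systems of partial differential equations}, in Inverse Problems and Applications, Contemp. Math. 615, Amer. Math. Soc.; arXiv:1210.0265.

\bibitem{BRUZ}
{\sc G.~Bal, K.~Ren, G.~Uhlmann, and T.~Zhou}, {\em Quantitative thermo-acoustics and related problems}, Inverse Problems, 27 (2011), 055007.

\bibitem{BU10}
{\sc G.~Bal and G.~Uhlmann}, {\em Inverse diffusion theory of photoacoustics}, Inverse Problems, 26 (2010), 085010; arXiv:0910.2503.

\bibitem{BU13}
{\sc G.~Bal and G.~Uhlmann}, {\em Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions}, Comm. Pure Appl. Math., 66 (2013), pp.~1629--1652; arXiv:1111.5051.

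\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GW}
{\sc M.~Gr\"uter and K.-O. Widman}, {\em The Green function for uniformly elliptic equations}, Manuscripta Math., 37 (1982), pp.~303--342.

\bibitem{KS}
{\sc P.~Kuchment and D.~Steinhauer}, {\em Stabilizing inverse problems by internal data}, Inverse Problems, 28 (2012), 084007.

\bibitem{RS}
{\sc K.~Ren and N.~Soedjak}, {\em Recovering coefficients in a system of semilinear Helmholtz equations from internal data}, arXiv:2307.01385 (2023). All references are to this version.

\bibitem{Sol}
{\sc V.~A. Solonnikov}, {\em Overdetermined elliptic boundary-value problems}, J. Sov. Math., 1 (1973), pp.~477--512.

\bibitem{Wid}
{\sc K.-O. Widman}, {\em Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand., 21 (1967), pp.~17--37.

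\end{thebibliography}
}

\end{document}
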